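\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\SR}{\mathcal R}
\newcommand{\SO}{\mathcal O}
\newcommand{\SH}{\mathcal H}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\pol}{indet}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Four squares with prescribed blowings-up]{Sums of four squares of regulous functions with prescribed blowings-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sums of squares of rational functions of class $C^k$ on a smooth real affine surface. We prove that a non-negative rational function of class $C^{2k}$, regular after a given sequence of blowings-up, is a sum of four squares of rational functions of class $C^k$ which are regular after the same sequence. Both numbers $4$ and $2k$ are optimal. More precisely, we characterise the functions admitting such a decomposition, and deduce that the rings of $k$-regulous functions on the plane have Pythagoras number four, with or without a bound on the number of stages of blowings-up. In dimension at least three, we show that no bounded number of blowings-up suffices, even for polynomials.
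\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem writes a non-negative polynomial as a sum of squares of rational functions, and one would like these functions to be as few and as mild as possible. Regulous geometry \cite{FHMM} offers two measures of mildness. A rational function may extend to a function of class $C^k$, in which case it is called $k$-regulous. It then becomes regular after some blowings-up, and one may count the stages of blowings-up required. On the plane, this leads to the ring $\SR^k(\R^2)$ of $k$-regulous functions and to its subrings $\SR^k_{[l]}(\R^2)$ of functions regular after at most $l$ stages.

\vskip 5mm

These subrings were introduced by Fichou, Monnier and Quarez \cite{FMQ}. Their main theorem says that every non-negative element of $\SR^0_{[1]}(\R^2)$ is a sum of squares in that ring. It gives no bound on the number of squares, and its proof is confined to $(k,l)=(0,1)$. Later, Banecki and Kowalczyk \cite{BK} proved that four squares suffice in $\SR^0(\R^2)$, with no control on the blowings-up. They also showed that for $k\geq1$ the function $x^{2k+2}/(x^2+y^2)$, which is of class $C^{2k-1}$, is not a sum of squares in $\SR^k(\R^2)$. Banecki \cite{Ba} obtained, in any dimension, a sufficient condition for a regular function to be a sum of squares of $k$-regulous functions.

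Recall that the Pythagoras number of a ring is the least $r$ such that every sum of squares is a sum of $r$ squares. Kowalczyk \cite{Ko} proved that it equals $4$ for the regular functions on $\R^2$, and is at most $12$ for the regular functions on a blown-up plane. He raised the question of its finiteness for $\SR^k(\R^2)$, $k\geq1$.

\vskip 5mm

In this paper we solve the problem for all $k$ and $l$, on every smooth real affine surface. Let $f$ be a non-negative regulous function, regular after a sequence $\pi$ of blowings-up. Our main result (Theorem \ref{main}) is the following. \emph{If $f$ is locally a finite sum of squares of arbitrary $C^k$ functions, then $f$ is globally a sum of four squares of $k$-regulous functions which are regular after the same sequence $\pi$. The hypothesis is equivalent to finitely many explicit inequalities, and it holds whenever $f$ is of class $C^{2k}$.}

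In particular, for every $l$, each non-negative element of $\SR^0_{[l]}(\R^2)$ is a sum of four squares in that ring, and all the rings $\SR^k_{[l]}(\R^2)$ and $\SR^k(\R^2)$ have Pythagoras number $4$ (Corollary \ref{plane}). The passage from $C^{2k}$ to $C^k$ is optimal by the example above. It is the same as in Bony's theorem for functions of one real variable \cite{Bo}.

These results are special to surfaces. For $n\geq3$ and any $l$, we construct a non-negative polynomial on $\R^n$ which is not a sum of squares of functions regular after $l$ blowings-up, and we show that the corresponding Pythagoras numbers are infinite (Theorem \ref{higher}).

\vskip 5mm

The proof starts from the observation that the differentiability of a meromorphic germ can be read at the \emph{non-real} points of the real exceptional curves (Theorem \ref{criterion}). These points come in conjugate pairs. We factor $f=G\overline G$ so that, in each pair, all the zeros and poles of $G$ are at the same point, and this solves the local problem (Theorem \ref{local}). In Section \ref{quat} we use quaternions to write $f$ as a sum of four squares of regular functions on the blown-up surface. In Section \ref{H17} we rotate this decomposition, by a regular map to the sphere $S^3$, so that it descends to a $C^k$ decomposition.

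\section{Meromorphic germs in the plane}\label{germs}

Set $A=\R\{x,y\}$ and $A_\C=\C\{x,y\}$, with fraction fields $L$ and $L_\C$. A bar denotes complex conjugation of points or of coefficients, and $o$ is the origin. Throughout the paper $k\in\N=\{0,1,\ldots\}$.

We call $g\in L_\C$ \emph{admissible} if $g=p/q$ with $p,q\in A_\C$, where $q$ has no real zero in a punctured neighbourhood of $o$. Admissible germs form a ring stable under conjugation and differentiation. An admissible germ is \emph{of class $C^k$} if it extends to a $C^k$ function near $o$ in $\R^2$.

\subsection{Non-real infinitely near points}

A \emph{real model} is a non-empty finite composition $Y\to(\C^2,o)$ of blowings-up at real points above $o$. Its exceptional curves are projective lines over $\R$, and they meet each other at real points only. Thus a non-real point $\xi$ of the exceptional fibre lies on a single exceptional curve, and is unaffected by further real blowings-up. Any two real models are dominated by a third. With the resulting identifications, we denote by $\Xi$ the set of these non-real points on all real models.

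We use some standard facts on an irreducible complex curve germ $\gamma$ at $o$, or \emph{branch}. Its strict transform meets the exceptional fibre of a real model at exactly one point.
\begin{itemize}
\item If $\gamma=\overline\gamma$, this point is always real. Such a branch contains a real curve and has a reduced equation in $A$, which changes sign across that curve.
\item If $\gamma\neq\overline\gamma$, then $o$ is the only real point of $\gamma$. Finitely many blowings-up separate $\gamma$ from $\overline\gamma$, so $\gamma$ has a first non-real infinitely near point $\xi(\gamma)$. It is the only point of $\Xi$ on the strict transforms of $\gamma$, and $\xi(\overline\gamma)=\overline{\xi(\gamma)}$.
\end{itemize}

For a real model $Y$, let $F_Y$ be the set of real points of its exceptional fibre. Let $A_Y$ be the ring of those $g\in L$ whose pull-back is holomorphic at each point of $F_Y$. By the facts above, the elements of $A_Y$ are admissible. Note also that a point of $\Xi$ either is a point of $Y$ or lies above a point of $F_Y$.

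\begin{defn}
Let $E$ be an exceptional curve of a real model, and let $v_E$ be the order of vanishing along $E$. We set
$$\lambda_E=v_E(dx\wedge dy)+1-\min\bigl(v_E(x),v_E(y)\bigr).$$
Let $\xi\in E$ be non-real, let $\SH_\xi$ be the ring of holomorphic germs at $\xi$, and let $u\in\SH_\xi$ be an equation of $E$. For $g$ meromorphic at $\xi$, we set
$$\delta_\xi(g)=\sup\{v_E(g-h)\mid h\in\SH_\xi[1/u]\}\in\mathbb Z\cup\{\infty\}.$$
\end{defn}

Whenever $\xi\in\Xi$ is given, $E$ stands for the exceptional curve through $\xi$. In coordinates $(u,w)$ centred at $\xi$, expand $g=\sum_j g_j(w)u^j$, where the $g_j$ are meromorphic germs. Then $\delta_\xi(g)$ is the first index $j$ for which $g_j$ has a pole at $w=0$. The definition gives $\delta_\xi(g)\geq v_E(g)$ and
\begin{equation}\label{rules}
\delta_\xi(g+g')\geq\min\bigl(\delta_\xi(g),\delta_\xi(g')\bigr),\qquad
\delta_\xi(hg)\geq v_E(h)+\delta_\xi(g)
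\end{equation}
for $h\in\SH_\xi[1/u]$. If $g\in L_\C$, then $\delta_\xi(g)=\infty$ unless $\xi=\xi(\gamma)$ for one of the finitely many branches $\gamma$ of the denominator of $g$.

\subsection{Partial derivatives}

The invariants $\delta_\xi$ determine the regularity of a germ.

\begin{thm}\label{criterion}
An admissible germ $g\in L_\C$ is of class $C^k$ if and only if $\delta_\xi(g)>k\lambda_E$ for every $\xi\in\Xi$.
\end{thm}

We first compute the effect of one differentiation.

\begin{lem}\label{coord}
Let $E$ be an exceptional curve and $\lambda=\lambda_E$. Exchanging $x$ and $y$ if necessary, assume that $m=v_E(x)\leq v_E(y)$. Then $\lambda\geq m\geq1$, and the following hold.
\begin{enumerate}
\item At every non-real point of $E$, and at all but finitely many real ones, there are centred coordinates $(u,w)$ in which
$$x=\pm u^m,\qquad y=\varphi(u)+u^\lambda w,\qquad \varphi\in u^m\C\{u\}.$$
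At a real point they can be chosen real.
\item For $\xi\in E$ non-real and $g\in L_\C$, we have
$$\delta_\xi(\partial_yg)=\delta_\xi(g)-\lambda,\qquad \delta_\xi(\partial_xg)\geq\delta_\xi(g)-\lambda.$$
\end{enumerate}
\end{lem}

\begin{proof}
Discard the points of $E$ lying on another exceptional curve or on the strict transform of $\{x=0\}$. They are real and finite in number. At any other point, extracting an $m$-th root of a unit gives coordinates $(u,t)$ with $x=\pm u^m$. The Jacobian $\pm mu^{m-1}\partial_ty$ vanishes only along $E$, and to order $\lambda+m-1$. So $\partial_ty$ is $u^\lambda$ times a unit. Since $u^m$ divides $y$, we get $\lambda\geq m$. Setting $\varphi(u)=y(u,0)$ and $w=(y-\varphi(u))/u^\lambda$ proves (1).

In these coordinates,
$$\partial_y=u^{-\lambda}\partial_w,\qquad \partial_x=\pm\tfrac1m u^{1-m}\partial_u+h\,\partial_y,$$
where $h=\mp\frac1m u^{1-m}(\varphi'(u)+\lambda u^{\lambda-1}w)$ is holomorphic. A meromorphic germ in $w$ has a pole exactly when its derivative has one, so $\partial_w$ preserves $\delta_\xi$. The operator $\partial_u$ lowers $\delta_\xi$ by at most one. As $m\leq\lambda$, assertion (2) follows from \eqref{rules}.
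\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We begin with $k=0$. If $g$ has a limit $c$ at $o$, then looking at a general real point of $E$ gives $v_E(g-c)>0$. Hence $\delta_\xi(g)>0$ for all $\xi$.

Conversely, assume that $g\neq0$ and that all the $\delta_\xi(g)$ are positive. Choose a real model $Y$ on which the strict transform of the denominator of $g$ misses $F_Y$. On $Y$, write
$$\Div(g)=D_+-D_-+Z,$$
where $D_+$ and $D_-$ are effective exceptional divisors without common component, and $Z$ has no exceptional component. Let $E$ be a component of $D_-$. Near a real point of $E$, the divisor $Z$ is effective. At a non-real point $\xi\in E$, the local intersection number of $Z$ and $E$ is the order at $w=0$ of the leading coefficient $g_j$, where $j=v_E(g)$. This order is non-negative because $j<0<\delta_\xi(g)$. Therefore $Z\cdot E\geq0$, and
$$0=\Div(g)\cdot D_-\geq-D_-\cdot D_-.$$
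The intersection form on exceptional divisors is negative definite, so $D_-=0$.

It follows that $g$ is holomorphic at each point of $F_Y$. Its restriction to an exceptional curve has no real pole, and it has no non-real pole since $\delta_\xi(g)>0$. So this restriction is constant. The exceptional fibre is connected and its components meet inside $F_Y$, hence all these constants agree. By properness, $g$ has a limit at $o$ in $\R^2$.

Now let $k$ be arbitrary. By the mean value theorem, $g$ is of class $C^k$ if and only if all the $\partial_x^i\partial_y^jg$ with $i+j\leq k$ have a limit at $o$. Lemma \ref{coord} gives
$$\min_{i+j\leq k}\delta_\xi(\partial_x^i\partial_y^jg)=\delta_\xi(g)-k\lambda_E,$$
and we conclude by the case $k=0$.
\end{proof}

The next consequence is in the spirit of the valuative estimates for derivatives used by Banecki \cite{Ba}.

\begin{cor}\label{flat}
Let $Y$ be a real model and $g\in A_Y$. If $v_E(g)>k\lambda_E$ for every exceptional curve $E$ of $Y$, then $g$ is of class $C^k$.
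\end{cor}

\begin{proof}
If $\xi\in\Xi$ is a point of $Y$, then $\delta_\xi(g)\geq v_E(g)>k\lambda_E$. Otherwise $\xi$ lies above $F_Y$, and $\delta_\xi(g)=\infty$.
\end{proof}

\subsection{Local sums of squares}

A non-negative element of $A$ is a sum of two squares, as one sees by factoring it over $\C$; see Bochnak and Risler \cite{BR}. The factorisation involves a choice in each pair of conjugate branches. We show that a coherent choice gives the best possible regularity.

\begin{thm}\label{local}
Let $f\in L$ be non-zero, admissible, and non-negative on a punctured neighbourhood of $o$ in $\R^2$. The following are equivalent.
\begin{enumerate}
\item $f$ is a finite sum of squares of germs of real $C^k$ functions.
\item For every $\xi\in\Xi$,
\begin{equation}\label{star}
\delta_\xi(f)>k\lambda_E+\tfrac12v_E(f).\tag{$*_k$}
\end{equation}
\item $f=G_1^2+G_2^2$, where $G_1,G_2\in L$ are admissible and of class $C^k$.
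\end{enumerate}
These conditions hold if $f$ is of class $C^{2k}$.
\end{thm}

\begin{proof}
Clearly (3) implies (1).

Assume (1), say $f=\sum_ih_i^2$. Fix $\xi\in E$ and keep the notation of Lemma \ref{coord}. Since $f\geq0$, the order $v_E(f)=2d$ is even. If $d>k\lambda$, then $\delta_\xi(f)\geq2d>k\lambda+d$ as required. So suppose $d\leq k\lambda$.

Take the real coordinates of Lemma \ref{coord} at a general real point of $E$. There $f=\sum_{j\geq2d}f_j(w)u^j$, and the series converges for $|u|,|w|\leq\varepsilon$. Taylor's formula in the variable $y$, at the point $(\pm u^m,\varphi(u))$, gives
$$h_i\bigl(\pm u^m,\varphi(u)+u^\lambda w\bigr)=T_i(u,w)+o(|u|^{k\lambda})\qquad(u\to0)$$
for $|w|\leq\varepsilon$, where $T_i$ is a polynomial of degree at most $k$ in $w$. From $h_i^2\leq f$ we get $h_i=O(|u|^d)$. As $d\leq k\lambda$, also $T_i=O(|u|^d)$. Therefore
$$\sum_jf_j(w)u^j=\sum_iT_i(u,w)^2+o(|u|^{k\lambda+d}).$$
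Apply the divided difference in $w$ at any $2k+2$ distinct points of $[-\varepsilon,\varepsilon]$. It kills each $T_i^2$, so it kills $f_j$ for all $j\leq k\lambda+d$. These $f_j$ are thus polynomials of degree at most $2k$. Since $\partial_y=u^{-\lambda}\partial_w$, we obtain
$$v_E(\partial_y^{2k+1}f)+(2k+1)\lambda>k\lambda+d.$$
Returning to the point $\xi$, Lemma \ref{coord} yields
$$\delta_\xi(f)=\delta_\xi(\partial_y^{2k+1}f)+(2k+1)\lambda\geq v_E(\partial_y^{2k+1}f)+(2k+1)\lambda,$$
which proves (2).

Assume (2). Choose $\Xi^+\subset\Xi$ containing exactly one point of each conjugate pair. Unique factorisation in $A_\C$ gives
$$f=e\prod_ir_i^{n_i}\prod_j(s_j\overline{s_j})^{m_j}.$$
Here $e$ is a unit of $A$, the $r_i\in A$ define distinct self-conjugate branches, and $s_j$ defines a branch $\gamma_j\neq\overline{\gamma_j}$. Exchanging $s_j$ and $\overline{s_j}$ if necessary, we assume $\xi(\gamma_j)\in\Xi^+$. The integers $m_j$ may be negative, but $n_i\geq0$ because $f$ is admissible. Since $f\geq0$, the $n_i$ are even and $e(o)>0$. Set
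$$G=\sqrt e\,\prod_ir_i^{n_i/2}\prod_js_j^{m_j}.$$
Then $G$ is admissible and $f=G\overline G$. Every $E$ is invariant under conjugation, so $v_E(\overline G)=v_E(G)=\frac12v_E(f)$.

If $\xi\notin\Xi^+$, no branch of zeros or poles of $G$ passes through $\xi$, so $\delta_\xi(G)=\infty$. If $\xi\in\Xi^+$, then $\overline G$ is a unit of $\SH_\xi[1/u]$ for the same reason, and \eqref{rules} gives
$$\delta_\xi(G)=\delta_\xi(f/\overline G)\geq\delta_\xi(f)-\tfrac12v_E(f)>k\lambda_E.$$
By Theorem \ref{criterion}, $G$ is of class $C^k$. Its real and imaginary parts satisfy (3).

Finally, if $f$ is of class $C^{2k}$, then $\delta_\xi(f)>2k\lambda_E$ by Theorem \ref{criterion}. Averaging with $\delta_\xi(f)\geq v_E(f)$ gives \eqref{star}.
\end{proof}

\begin{ex}\label{example}
Let $f=x^{2j}/(y^2+x^{2l})$ with $j>l\geq1$. After $l$ blowings-up we have $x=u$, $y=u^lw$ and $f=u^{2(j-l)}/(1+w^2)$. Only the points $w=\pm i$ of $E=\{u=0\}$ matter. There $\lambda_E=l$ and $\delta_\xi(f)=v_E(f)=2(j-l)$. So $f$ is of class $C^k$ if and only if $2(j-l)>kl$, and it is a sum of squares of $C^k$ functions if and only if $j-l>kl$. For $l=1$ and $j=k+1$ we recover the example of \cite{BK}.
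\end{ex}

\section{Sums of four squares of regular functions}\label{quat}

By a \emph{surface} we mean an irreducible non-singular affine real algebraic variety $M$ of dimension two, in the sense of \cite{BCR}. Its ring $\SO(M)$ of regular functions is a regular noetherian domain of dimension two, whose maximal ideals correspond to the points of $M$. We use two known results.
\begin{itemize}
\item A non-negative element of $\SO(M)$ is a sum of four squares in the field $\R(M)$ (Artin and Pfister; see \cite{Pf} and \cite[Ch.~6]{BCR}).
\item An everywhere positive element of $\SO(M)$ is a sum of four squares in $\SO(M)$. This is the case $d=2$ of Mah\'e's bound $2^d$ \cite[Thm.~7.3]{Ma}; see also \cite[\S2]{BK}.
\end{itemize}
Our aim in this section is to allow zeros in the second statement.

\subsection{Quaternions with prescribed divisors}

For a commutative $\R$-algebra $B$, let $\HH(B)=B\oplus B\mathbf i\oplus B\mathbf j\oplus B\mathbf k$ be the ring of Hamilton quaternions over $B$. The norm $N(\alpha)$ is the sum of the squares of the four components of $\alpha$. It is multiplicative, and $\alpha$ belongs to the group of units $\HH(B)^*$ if and only if $N(\alpha)\in B^*$.

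\begin{lem}\label{patch}
Let $B$ be either $\R\{x,y\}$ or $\SO(M)$ for a surface $M$, and let $K$ be its fraction field. For each prime $\p$ of height one, let $\alpha_\p\in\HH(K)^*$. Assume that $\alpha_\p\in\HH(B_\p)^*$ for all but finitely many $\p$. Then there is $\alpha\in\HH(K)^*$ such that $\alpha_\p^{-1}\alpha\in\HH(B_\p)^*$ for every $\p$.
\end{lem}

\begin{proof}
The lattices $\alpha_\p\HH(B_\p)$ agree with the localisations of $\HH(B)$ for almost all $\p$. By \cite[Ch.~VII, \S4, no.~3]{Bou}, their intersection $I$ is a finitely generated reflexive $B$-module with $I_\p=\alpha_\p\HH(B_\p)$ for all $\p$. Since $B$ is regular of dimension two, $I$ is projective of rank four. It is also a right $\HH(B)$-module. For each maximal ideal $\m$, the space $I/\m I$ has real dimension four, so it is a line over the division ring $\HH(\R)$.

There is $\alpha\in I$ whose image in every $I/\m I$ is non-zero. This is clear if $B$ is local. If $B=\SO(M)$, take generators $s_1,\ldots,s_r$ of the $B$-module $I$. The pairs $(b,c)\in M\times\R^r$ with $\sum c_is_i\in\m_bI$ form a vector bundle of rank $r-4$ over $M$. This is a manifold of dimension $r-2$, so its projection to $\R^r$ misses some $c$. Take $\alpha=\sum c_is_i$.

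By Nakayama's lemma, $I=\alpha\HH(B)$. Hence $\alpha\HH(B_\p)=\alpha_\p\HH(B_\p)$ for all $\p$.
\end{proof}

\subsection{Non-negative regular functions}

Without a bound on the number of squares, the next statement goes back to Scheiderer's work on regular local rings \cite{Sc}. Kowalczyk \cite{Ko} obtained the bound $4$ for $\R^2$ and the bound $12$ for rational surfaces.

\begin{prop}\label{regular}
On any surface $M$, a non-negative regular function is a sum of four squares of regular functions.
\end{prop}

\begin{proof}
Let $B=\SO(M)$ and let $f\in B$ be non-negative and non-zero. By Pfister's theorem, $f=N(\beta)$ with $\beta\in\HH(\R(M))$. For each prime $\p$ of height one, we look for $\alpha_\p\in\HH(B_\p)$ of norm $f$. If $\beta\in\HH(B_\p)$, take $\alpha_\p=\beta$.

Otherwise we use the secant construction familiar from Cassels' theorem \cite{Ca}. Let $t$ be a uniformiser of $B_\p$, and let $r\geq1$ be minimal with $t^r\beta\in\HH(B_\p)$. Some component of $t^r\beta$ is a unit, so there is $h\in\HH(B_\p)$ whose scalar product with $t^r\beta$ is $1$. Then
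$$t^rN(h-\beta)=t^r(N(h)+f)-2$$
is a unit of $B_\p$. The quadratic equation $N(h-\mu(h-\beta))=f$ has the root $\mu=1$, so its other root is $(N(h)-f)/N(h-\beta)$. We may therefore take
$$\alpha_\p=h-\frac{N(h)-f}{t^rN(h-\beta)}\,(t^rh-t^r\beta).$$

For almost all $\p$ we have $\alpha_\p=\beta\in\HH(B_\p)^*$. Let $\alpha$ be given by Lemma \ref{patch}. For every $\p$, we have $\alpha\in\HH(B_\p)$ and $f/N(\alpha)\in B_\p^*$. As $B$ is normal, $\alpha\in\HH(B)$ and $f/N(\alpha)\in B^*$. This unit is positive on $M$, so it equals $N(\alpha')$ with $\alpha'\in\HH(B)$ by Mah\'e's theorem. Thus $f=N(\alpha\alpha')$.
\end{proof}

\section{Hilbert's 17th problem with prescribed blowings-up}\label{H17}

\subsection{On a surface}

Let $X$ be a surface and let $\pi:M\to X$ be a finite composition of blowings-up at points. Then $M$ is again a surface, and we identify $\R(M)$ with $\R(X)$. For $f\in\R(X)$, let $\pol(f)$ be the set of points of $X$ at which $f$ is not regular.

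\begin{defn}
We denote by $\SR^k_\pi(X)$ the ring of $C^k$ functions $f:X\to\R$ such that $f\circ\pi$ is regular on $M$.
\end{defn}

The ring $\SR^k(X)$ of $k$-regulous functions is the union of all the $\SR^k_\pi(X)$ \cite{FHMM}. The ring $\SR^k_{[l]}(X)$ is the union over those $\pi$ which have at most $l$ stages, a stage being the blowing-up of a finite set.

At a point $a\in X$, we choose local parameters $x,y\in\SO(X)$ and identify the analytic germs at $a$ with $A$. The germ at $a$ of a regulous function is then admissible.

\begin{thm}\label{main}
Let $f\in\SR^0_\pi(X)$ be non-negative and non-zero, and let $k\in\N$. The following are equivalent.
\begin{enumerate}
\item Each point of $X$ has a euclidean neighbourhood on which $f$ is a finite sum of squares of $C^k$ functions.
\item At each point of $\pol(f)$, the germ of $f$ satisfies the inequalities \eqref{star}.
\item $f$ is a sum of four squares in $\SR^k_\pi(X)$.
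\end{enumerate}
These conditions hold if $f$ is of class $C^{2k}$. In particular, they always hold for $k=0$.
\end{thm}

The proof needs two lemmas. Let $S\subset X$ be the finite set above which $\pi$ is not an isomorphism. For $a\in S$, the complexification of $\pi$ above $a$ is a real model $Y_a$, with $F_{Y_a}=\pi^{-1}(a)$. We write $F_a=F_{Y_a}$ and $A_a=A_{Y_a}$, so that $\SO(M)\subset A_a$. A quaternion is called holomorphic, or of class $C^k$, when its four components are.

The first lemma corrects a regular decomposition near one exceptional fibre.

\begin{lem}\label{rotation}
Let $a\in S$, and let $g\in\HH(\SO(M))$ satisfy $N(g)=f\neq0$. Assume that $f$ satisfies \eqref{star} at $a$. Then there is $\theta_a\in\HH(A_a)$ such that $N(\theta_a)=1$ and $g\theta_a$ is of class $C^k$.
\end{lem}

\begin{proof}
Let $G_1,G_2$ be given by Theorem \ref{local}, and put $\Gamma=G_1+G_2\mathbf i\in\HH(L)$. Then $N(\Gamma)=f$.

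A prime $\p$ of height one in $A$ defines either one self-conjugate branch or two conjugate branches. Call $\p$ \emph{visible} if the strict transform of this curve in $Y_a$ meets $F_a$. In that case it meets the exceptional fibre of $Y_a$ at no other point. Apply Lemma \ref{patch} to $A$, with $\alpha_\p=g$ for $\p$ visible and $\alpha_\p=\Gamma$ otherwise. We get $\alpha\in\HH(L)^*$ such that $N(\alpha)/f$ is a unit of $A$, necessarily positive. Dividing $\alpha$ by the square root of this unit, we may assume $N(\alpha)=f$. Set
$$\theta_a=g^{-1}\alpha,\qquad \eta=\Gamma^{-1}\alpha.$$

Both quaternions have norm one. Their components are thus bounded at real points, and so have no pole along an exceptional curve. By construction, the other polar curves of $\theta_a$ come from primes which are not visible, while those of $\eta$ come from visible primes. Consequently $\theta_a\in\HH(A_a)$, and $\eta$ is holomorphic at every non-real point of the exceptional fibre of $Y_a$.

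Let $h\in A_a$ be a component of $\alpha=g\theta_a$, and let $\xi\in\Xi$. If $\xi$ lies above $F_a$, then $\delta_\xi(h)=\infty$. Otherwise $\xi$ is a point of $Y_a$, and $\alpha=\Gamma\eta$ shows that $h\in\SH_\xi G_1+\SH_\xi G_2$. By \eqref{rules} and Theorem \ref{criterion},
$$\delta_\xi(h)\geq\min\bigl(\delta_\xi(G_1),\delta_\xi(G_2)\bigr)>k\lambda_E.$$
By Theorem \ref{criterion} again, $h$ is of class $C^k$.
\end{proof}

The second lemma passes from analytic functions to regular ones. Fix an integer $\nu\geq1$ larger than $k\lambda_E$ for every exceptional curve $E$ of every $Y_a$. Let $J_a\subset A_a$ be the ideal of the elements of order at least $\nu$ along each exceptional curve of $Y_a$. They vanish on $F_a$, so $1+J_a$ consists of units of $A_a$. By Corollary \ref{flat}, the elements of $J_a$ are of class $C^k$.

\begin{lem}\label{approx}
Given $z_a\in A_a$ for each $a\in S$, there is $z\in\SO(M)$ such that $z-z_a\in J_a$ for all $a\in S$.
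\end{lem}

\begin{proof}
Fix $a$ and write $z_a=b/c$, with $b,c$ coprime in $A$. The strict transform of $\{c=0\}$ misses $F_a$. So, near each point of $F_a$, the function $c$ is a unit times a monomial in the equations of the exceptional curves. Let $\m$ be the maximal ideal of $A$, and choose $r\geq\nu+v_E(c)$ for all exceptional curves $E$ of $Y_a$. Then $\m^r\subset cJ_a$.

Let $b',c'\in\R[x,y]\subset\SO(X)$ be congruent to $b,c$ modulo $\m^r$. Let $\rho\in\SO(X)$ be the squared distance to $a$ in some affine embedding of $X$, so that $\rho\in\m^2$. The rational function
$$z'_a=\frac{b'c'}{c'^2+\rho^r}=\frac{(b'/c)(c'/c)}{(c'/c)^2+\rho^r/c^2}$$
is regular on $X\setminus\{a\}$. Moreover $b'/c\in z_a+J_a$, $c'/c\in1+J_a$ and $\rho^r/c^2\in J_a$. Hence $z'_a\in z_a+J_a$. In particular $z'_a$ is analytic at each point of $F_a$. A rational function which is analytic at a non-singular point is regular there, by faithful flatness of completion. Thus $z'_a\in\SO(M)$.

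By the Chinese remainder theorem, choose $\chi_a\in\SO(X)$ such that $\chi_a-1$ has order at least $\nu$ at $a$, and $\chi_a$ has order at least $\nu$ at the other points of $S$. Then $z=\sum_a\chi_az'_a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). Theorem \ref{local} shows that (1) implies (2), and that (2) holds when $f$ is of class $C^{2k}$.

Assume (2). The inequalities \eqref{star} are trivial where $f$ is regular, so they hold at every point of $S$. By Proposition \ref{regular}, $f=N(g)$ with $g\in\HH(\SO(M))$. For $a\in S$, let $\theta_a$ be given by Lemma \ref{rotation}.

Each $\theta_a$ maps $F_a$, a finite union of circles, analytically to the sphere $S^3$ of unit quaternions. The images cannot cover $S^3$. After multiplying all the $\theta_a$ on the right by one constant of norm one, which preserves their properties, we may assume that $-1\notin\theta_a(F_a)$ for all $a$. Then $1+\theta_a$ is invertible in $\HH(A_a)$. The Cayley transform
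$$z_a=(\theta_a-1)(\theta_a+1)^{-1}\in\HH(A_a)$$
is a pure quaternion, and $\theta_a=(1+z_a)(1-z_a)^{-1}$.

Applying Lemma \ref{approx} to the three components, we find a pure quaternion $z\in\HH(\SO(M))$ such that $z-z_a$ has its components in $J_a$ for all $a$. Since $N(1\pm z)=1+N(z)$ does not vanish on $M$, the quaternion
$$\theta=(1+z)(1-z)^{-1}$$
belongs to $\HH(\SO(M))$ and has norm one. Thus $g\theta$ is regular on $M$ and $N(g\theta)=f$. For $a\in S$ we have
$$g\theta-g\theta_a=2g\,(1-z)^{-1}(z-z_a)(1-z_a)^{-1}.$$
The right-hand side has its components in $J_a$, so it is of class $C^k$. As $g\theta_a$ is of class $C^k$, so is $g\theta$ near $a$. Finally $g\theta$ is regular on $X\setminus S$. Its four components therefore belong to $\SR^k_\pi(X)$.
\end{proof}

\begin{rem}
For $(k,l)=(0,1)$, the construction of \cite{FMQ} also provides a formula for a common denominator of the summands. The proof above controls the blowings-up, but does not provide such a formula.
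\end{rem}

\subsection{In the rings $\SR^k_{[l]}(\R^2)$}

By Theorem \ref{main}, the rings $\SR^k_\pi(X)$, $\SR^k_{[l]}(X)$ and $\SR^k(X)$ have Pythagoras number at most $4$ for every surface $X$. On the plane, our bounds are attained.

\begin{cor}\label{plane}
Let $k,l\in\N$.
\begin{enumerate}
\item Every non-negative element of $\SR^{2k}_{[l]}(\R^2)$ is a sum of four squares in $\SR^k_{[l]}(\R^2)$. If $k,l\geq1$, one cannot replace $2k$ by $2k-1$, whatever the number of squares.
\item All the non-negative elements of $\SR^k_{[l]}(\R^2)$ are sums of squares in this ring if and only if $k=0$ or $l=0$.
\item The rings $\SR^k_{[l]}(\R^2)$ and $\SR^k(\R^2)$ have Pythagoras number $4$.
\end{enumerate}
\end{cor}

\begin{proof}
The positive assertions follow from Theorem \ref{main}, noting that $\SR^k_{[0]}(\R^2)=\SO(\R^2)$ for every $k$. The negative assertions in (1) and (2) come from the function $x^{2k+2}/(x^2+y^2)\in\SR^{2k-1}_{[1]}(\R^2)$ of \cite{BK}; see Example \ref{example}. The Motzkin polynomial $1+x^4y^2+x^2y^4-3x^2y^2$ is a sum of squares in all the rings considered, and it is not a sum of three squares in $\R(x,y)$ by \cite{CEP}. This gives the lower bound in (3).
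\end{proof}

For one stage of blowings-up, the inequalities \eqref{star} take a simple form. The order of $p/q$ at a point is the order of $p$ minus the order of $q$.

\begin{cor}
Let $f\in\SR^0_{[1]}(\R^2)$ be non-negative and non-zero, and let $2d_a$ be its order at $a$. Then $f$ is a sum of squares in $\SR^k_{[1]}(\R^2)$ if and only if it is of class $C^{k+\min(k,d_a)}$ near each $a\in\pol(f)$.
\end{cor}

\begin{proof}
Above $a$, only the points $\xi$ of the first exceptional curve matter. There $\lambda_E=1$ and $v_E(f)=2d_a$, so \eqref{star} reads $\delta_\xi(f)>k+d_a$. By Theorem \ref{criterion}, this means that $f$ is of class $C^{k+d_a}$. If $d_a>k$, both this condition and the class $C^{2k}$ are automatic, because $\delta_\xi(f)\geq2d_a$.
\end{proof}

\subsection{In dimension at least three}

A function on $\R^n$ is \emph{regular after $l$ blowings-up} if it becomes regular on $M_l$ for some tower $M_l\to\cdots\to M_0=\R^n$ of blowings-up along smooth, nowhere dense, Zariski closed centres. A centre may be empty, or have several disjoint components of different dimensions. Let $\SR^k_{[l]}(\R^n)$ be the ring generated by the $k$-regulous functions which are regular after $l$ blowings-up, the tower depending on the function. For $n=2$ this is the ring studied above.

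\begin{thm}\label{higher}
Let $n\geq3$ and $k,l\in\N$. There is a non-negative polynomial on $\R^n$ which is not a sum of squares in $\SR^k_{[l]}(\R^n)$. Moreover, this ring has infinite Pythagoras number.
\end{thm}

By contrast, $2^n$ squares suffice for every non-negative element of $\SR^0(\R^n)$ \cite{BK}. The point of the proof is that a single chart dominates all towers of length $l$. A \emph{monomial map} $\R^n\to\R^n$ will mean one whose matrix of exponents has entries in $\N$ and determinant $\pm1$. Such a map is birational and fixes $o$, and its Jacobian is a monomial up to sign.

\begin{lem}\label{chart}
For each $l$ there is a monomial map $\mu_l$ such that, for every tower $\pi:M_l\to\R^n$ of length $l$, the rational map $\pi^{-1}\circ\mu_l$ is regular at $o$.
\end{lem}

\begin{proof}
For $e\geq1$, define a monomial map $\sigma_e:t\mapsto x$ by
$$x_1=s_1,\quad x_i=s_1s_i\ \ (i\geq2),\qquad s_n=t_n,\quad s_i=t_i(s_{i+1}\cdots s_n)^e\ \ (i<n).$$
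Let $I$ be an ideal of $\SO_{\R^n,o}$ containing an element of order at most $e$. We claim that $\sigma_e^*I$ generates a principal ideal at $o$. Expand the elements of $I$ as power series in $s$, and let $s^\alpha$ be the lexicographically smallest monomial which occurs. Then $\alpha_i\leq\alpha_1\leq e$ for all $i$. If $\beta\in\N^n$ is lexicographically larger than $\alpha$, and first differs from it at the index $i$, then $s^{\beta-\alpha}$ is a monomial in $t$ divisible by $t_i$. Hence $\sigma_e^*I$ generates the ideal $(s^\alpha)$ in $\R[[t]]$. The claim follows by faithful flatness.

We now argue by induction, starting from $\mu_0=\mathrm{id}$. Let $e-1$ be the degree of the Jacobian of $\mu_l$, and set $\mu_{l+1}=\mu_l\circ\sigma_e$. Given a tower of length $l+1$, let $\phi:(\R^n,o)\to M_l$ be the lift of $\mu_l$. By the chain rule, the Jacobian of $\phi$ divides that of $\mu_l$, so it has order at most $e-1$ at $o$. Therefore every member of a regular system of parameters at $\phi(o)$ pulls back to a function of order at most $e$.

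The next centre is smooth, so its ideal at $\phi(o)$ contains a unit or such a parameter. By the claim, its pull-back by $\phi\circ\sigma_e$ is principal and non-zero at $o$. By the universal property of blowing-up, $\phi\circ\sigma_e$ lifts to $M_{l+1}$ near $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Write $x=\mu_l(t)$. By Lemma \ref{chart}, every element of $\SR^k_{[l]}(\R^n)$ is a rational function of $t$ which is regular at $t=o$.

Let $P(t_1,t_2,t_3)$ be a non-zero non-negative form. The $t_i$ are Laurent monomials in $x$, so for $m$ large $f=(x_1\cdots x_n)^{2m}P$ is a non-negative polynomial in $x$. In the coordinates $t$, it is a form $t^{2\kappa}P$ with $\kappa\in\N^n$. Suppose that $f$ is a sum of $r$ squares in $\SR^k_{[l]}(\R^n)$. Taking the terms of lowest degree in $t$, we write $t^{2\kappa}P$ as a sum of $r$ squares of real forms. Each of these forms is divisible by $t^\kappa$, so $P$ is a sum of $r$ squares of forms.

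Taking for $P$ the Motzkin form, which is not a sum of squares of forms, proves the first assertion. Since $\R[x,y]$ has infinite Pythagoras number \cite{CDLR}, for each $r$ there is also a ternary form $P$ which is a sum of squares of forms, but not of $r$ such squares. For $m$ large, the corresponding $f$ is a sum of squares of polynomials in $x$, and it is not a sum of $r$ squares in $\SR^k_{[l]}(\R^n)$.
\end{proof}

\begin{thebibliography}{FHMM}

\bibitem[Ba]{Ba} J.~Banecki, \emph{Extensions of $k$-regulous functions from two-dimensional varieties}, arXiv:2303.02481.

\bibitem[BK]{BK} J.~Banecki, T.~Kowalczyk, \emph{Sums of even powers of $k$-regulous functions}, Indag. Math. 34 (2023); arXiv:2006.08584.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BR]{BR} J.~Bochnak, J.-J.~Risler, \emph{Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension $2$}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975).

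\bibitem[Bo]{Bo} J.-M.~Bony, \emph{Sommes de carr\'es de fonctions d\'erivables}, Bull. Soc. Math. France 133 (2005), 619--639.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{On the representation of rational functions as sums of squares}, Acta Arith. 9 (1964), 79--82.

\bibitem[CEP]{CEP} J.~W.~S.~Cassels, W.~J.~Ellison, A.~Pfister, \emph{On sums of squares and on elliptic curves over function fields}, J. Number Theory 3 (1971), 125--149.

\bibitem[CDLR]{CDLR} M.~D.~Choi, Z.~D.~Dai, T.~Y.~Lam, B.~Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. 336 (1982), 45--82.

\bibitem[FHMM]{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte, J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem[FMQ]{FMQ} G.~Fichou, J.-P.~Monnier, R.~Quarez, \emph{Continuous functions in the plane regular after one blowing-up}, Math. Z. 285 (2017); arXiv:1409.8223.

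\bibitem[Ko]{Ko} T.~Kowalczyk, \emph{Sums of squares of regular functions on rational surfaces}, arXiv:2407.20378.

\bibitem[Ma]{Ma} L.~Mah\'e, \emph{Level and Pythagoras number of some geometric rings}, Math. Z. 204 (1990), 615--629; erratum, Math. Z. 209 (1992).

\bibitem[Pf]{Pf} A.~Pfister, \emph{Zur Darstellung definiter Funktionen als Summe von Quadraten}, Invent. Math. 4 (1967), 229--237.

\bibitem[Sc]{Sc} C.~Scheiderer, \emph{On sums of squares in local rings}, J. Reine Angew. Math. 540 (2001), 205--227.

\end{thebibliography}

\end{document}
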